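\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{void}[Theorem]{}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Claim}[1]{\par\smallskip\noindent\underline{Claim #1.}\ }
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
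\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Weil Descent and Ascent of Differential Largeness]{The Exact Range of Differential Weil Descent and of the Ascent of Differential Largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'on S\'anchez and Tressl used a differential Weil descent to prove that, in characteristic $0$, differential largeness passes to algebraic extensions. We show that this descent exists exactly along finite projective extensions of differential rings. In characteristic $p$, all algebraic differential extensions of a differentially large field $K$ are differentially large if and only if the constants of $K$ have finite degree over $K^p$; finite extensions and separable ones always are. In every characteristic we determine which sets of separable algebraic extensions of a given large field occur as the set of differentially large ones. In particular, $\mathbb R$ has a derivation for which $\mathbb C$ is differentially closed although $\mathbb R$ is not a closed ordered differential field.
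\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
Weil's restriction of scalars \cite{Wei82} turns a question about points in a finite extension of a field into a question about points in the field itself. Le\'on S\'anchez and Tressl \cite{LST18} (published as \cite{LST22,LST24}) constructed a differential version of it, along extensions $A\to B$ of differential rings in which $B$ is free of finite rank over $A$. Mohamed \cite{Moh22} extended this to free operators. Our first result gives the exact range of the construction. Throughout, differential rings are commutative and unital and carry $m\geq 1$ commuting derivations.

\medskip\noindent
\textbf{Theorem A.} (see \ref{descent} and \ref{onlyproj})
Let $B$ be a differential $A$-algebra. Scalar extension from differential $A$-algebras to differential $B$-algebras has a left adjoint if and only if $B$ is finitely generated and projective as an $A$-module. The adjoint is then the classical Weil descent, equipped with the unique derivations for which the unit of the adjunction is differential.

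\medskip
A field is \textit{large} if each smooth irreducible variety over it with a rational point has a Zariski-dense set of them \cite{Pop96}. A differential field $K$ is \textit{differentially large} if it is large and, whenever it is existentially closed (e.c.) as a field in a differential field extension $M$, it is also e.c.\ in $M$ as a differential field. Theorem B of \cite{LST18} says that in characteristic $0$ this property passes to all algebraic extensions. It generalises Singer's theorem \cite{Sin78} that $K(i)$ is differentially closed when $K$ is a closed ordered differential field. Analogues in characteristic $0$ are due to Mohamed \cite{Moh23} for free operators and to Ng \cite{Ng23} for differentially henselian fields. In positive characteristic, differential largeness was introduced and axiomatised for one derivation in \cite{LST23}; see \cite{ILS23} for the separably closed case and \cite{Gog26} for other operators.

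We settle the question of algebraic extensions in all characteristics. Call a differential field extension $L/K$ \textit{locally finite} if for each $a\in L$ the differential field $K\gen a$ has finite degree over $K$. Finite extensions and separable algebraic extensions are locally finite. We write $C_K$ for the field of constants.

\medskip\noindent
\textbf{Theorem B.} (see \ref{ascent}, \ref{fg} and \ref{criterion})
Let $K$ be a differentially large field of characteristic $p\geq 0$ and let $L/K$ be a differential field extension.
\begin{enumerate}[(i)]
\item If $L/K$ is locally finite, then $L$ is differentially large.
\item If $L/K$ is not locally finite, then $K\gen a$ fails to be differentially large for some $a\in L$.
\item All algebraic differential extensions of $K$ are differentially large if and only if $p=0$ or $[C_K:K^p]<\infty$.
\end{enumerate}

\medskip
Both cases of (iii) occur for every $p>0$, so the theorem of \cite{LST18} does not carry over verbatim. Its main consequence does: every differentially large field has an algebraic extension that is differentially closed, see \ref{dcf}.

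One would next like to know whether differential largeness can also be passed downwards, or more generally whether there is any further relation between the differential largeness of various algebraic extensions. For a field $K$ with separable closure $K^s$, let $\CX$ be the profinite space of fields between $K$ and $K^s$. Given $m$ commuting derivations $\Delta$ of $K$, let $S(\Delta)$ be the set of those $L\in\CX$ that are differentially large. The number $\dim\Omega_K$ below is the transcendence degree of $K$ if $p=0$ and the cardinality of a $p$-basis if $p>0$.

\medskip\noindent
\textbf{Theorem C.} (see \ref{main})
Let $K$ be a large field. If $\dim\Omega_K<|K|$, then $S(\Delta)$ is always empty. Otherwise, a set $S\subseteq\CX$ is of the form $S(\Delta)$ if and only if it is closed under passing to larger fields, invariant under $\Gal(K^s/K)$, and an intersection of at most $|K|$ open sets.

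\medskip
Thus, among the finite separable extensions of such a field, ascent and Galois invariance are the only constraints, and the converse of Singer's theorem is false, see \ref{consequences}. The case $S=\CX$, $m=1$, $p=0$ of Theorem C is proved in \cite[\S4]{LST23}, and we also build the derivations by a transfinite process. The additional task is to keep certain equations unsolvable in the fields outside $S$. For this we use the equation $x'=x/(1+x)$, familiar from the proofs of the non-minimality of differential closures \cite{Kol74,Ros74,She73}.

\smallskip\noindent
\textbf{Outlook.} Two problems are not solved here. An algebraic extension that is not locally finite may or may not be differentially large (see \ref{criterion} and \ref{example}), and we give no criterion that separates the two cases. Also, Theorem C fails for some fields that are not large (see \ref{notlarge}), and we do not know which sets occur for those.

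\section{Differential Weil Descent along Projective Extensions}
\noindent
In this section tensor products are taken over $A$. We treat derivations as homomorphisms into dual numbers, a point of view also taken in \cite{Moh22}.

\begin{void}\label{classical}
\textbf{The classical descent.} Let $B$ be an $A$-algebra that is finitely generated and projective as a module. The functor $C\mapsto C\otimes B$ from $A$-algebras to $B$-algebras has a left adjoint $W$, and $W$ sends smooth $B$-algebras to smooth $A$-algebras \cite[\S7.6, Theorem 4 and Proposition 5]{BLR90}. Being a left adjoint, $W$ preserves direct limits. The unit is written $W_D:D\to W(D)\otimes B$.
\end{void}

\begin{Lemma}\label{dual}
In the situation of \ref{classical}, let $d$ and $\delta$ be compatible derivations of $A$ and $B$. Let $\phi:W(D)\to C$ be an $A$-algebra homomorphism and put $\psi=(\phi\otimes\id)\circ W_D$. For a $\phi$-derivation $\eta:W(D)\to C$ extending $d$, put $(\eta\otimes\delta)(w\otimes b)=\eta(w)\otimes b+\phi(w)\otimes\delta b$. Then $\eta\mapsto(\eta\otimes\delta)\circ W_D$ is a bijection from the set of these $\eta$ onto the set of $\psi$-derivations $D\to C\otimes B$ extending $\delta$.
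\end{Lemma}
\begin{proof}
Let $\eps^2=0$. Make $C[\eps]$ an $A$-algebra by $a\mapsto a+\eps\, da$, and $(C\otimes B)[\eps]$ a $B$-algebra by $b\mapsto b+\eps\,\delta b$. The $B$-algebra homomorphism
\[
C[\eps]\otimes B\to(C\otimes B)[\eps],\qquad (c+\eps c')\otimes b\mapsto c\otimes b+\eps(c'\otimes b+c\otimes\delta b)
\]
is bijective, because both sides are extensions of $C\otimes B$ by $\eps(C\otimes B)$ and the map induces the identity on both. The $\eta$ correspond to the $A$-algebra homomorphisms $\phi+\eps\eta:W(D)\to C[\eps]$ lifting $\phi$. By adjunction these correspond to the $B$-algebra homomorphisms $D\to(C\otimes B)[\eps]$ lifting $\psi$, and $\phi+\eps\eta$ goes to $\psi+\eps\,(\eta\otimes\delta)\circ W_D$.
\end{proof}

\begin{Theorem}\label{descent}
Let $B$ be a differential $A$-algebra that is finitely generated and projective as an $A$-module, and let $D$ be a differential $B$-algebra. There is a unique structure of differential $A$-algebra on $W(D)$ for which $W_D$ is differential. It makes $W$ left adjoint to scalar extension of differential algebras.
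\end{Theorem}
\begin{proof}
Let $d,\delta,\partial$ be compatible derivations of $A,B,D$. By \ref{dual} with $\phi=\id$, there is a unique derivation $\partial^W$ of $W(D)$ extending $d$ with $(\partial^W\otimes\delta)\circ W_D=W_D\circ\partial$. For two such triples we have $[\partial_1^W,\partial_2^W]\otimes[\delta_1,\delta_2]=[\partial_1^W\otimes\delta_1,\partial_2^W\otimes\delta_2]$, so uniqueness gives $[\partial_1^W,\partial_2^W]=[\partial_1,\partial_2]^W$. Hence commuting derivations descend to commuting derivations.

Now let $\phi,\psi$ be as in \ref{dual} and let $\eta$ be a derivation of $C$ extending $d$. The $\phi$-derivations $\eta\circ\phi$ and $\phi\circ\partial^W$ correspond to $(\eta\otimes\delta)\circ\psi$ and $\psi\circ\partial$. So $\phi$ is differential if and only if $\psi$ is.
\end{proof}

\begin{Theorem}\label{onlyproj}
Let $B$ be a differential $A$-algebra. If scalar extension of differential algebras from $A$ to $B$ has a left adjoint, then $B$ is a finitely generated projective $A$-module.
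\end{Theorem}
\begin{proof}
A right adjoint preserves products and monomorphisms. So $A^I\otimes B\to B^I$ is bijective for every set $I$, which means that the module $B$ is finitely presented \cite[Tag 059K]{Sta}. It remains to show that $B$ is flat.

Let $\mathcal D=A[\delta_1,\dots,\delta_m]$ be the ring of differential operators. Monomorphisms of differential algebras are the injective morphisms, as one sees by mapping a differential polynomial ring into them. Using the algebras $A\oplus V$ with $V^2=0$, we see that $-\otimes B$ preserves injectivity of maps of $\mathcal D$-modules.

For an $A$-module $J$ put $\Ind J=\mathcal D\otimes J$. As $\mathcal D$ is a free right $A$-module, $\Ind$ preserves and reflects injectivity. For $\mathcal D$-modules $V',V$ we have $\Hom_{\mathcal D}(V'\otimes B,V)=\Hom_{\mathcal D}(V',\Hom_A(B,V))$. Hence $(\Ind J)\otimes B$ and $\Ind(J\otimes B)$ both represent $V\mapsto\Hom_A(J\otimes B,V)$, and they are isomorphic, naturally in $J$. Thus $-\otimes B$ preserves injectivity of maps of $A$-modules.
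\end{proof}

\section{Differential Algebraic Setup in Arbitrary Characteristic}

\begin{void}\label{notation}
\textbf{Notation and standard facts.} Fields have characteristic $p\geq0$ and prime field $\F$, and $q=\max(p,1)$. We write $\Delta=\{\delta_1,\dots,\delta_m\}$, and $\Theta$ for the free commutative monoid on $\Delta$. A \textbf{system} is a finite set of differential polynomial equations. Existential closedness of differential fields can be tested on systems. Derivations extend uniquely to separable algebraic extensions. For a differential field extension $L/K$, the fields $K$ and $C_L$ are linearly disjoint over $C_K$ \cite[Ch.~II, \S1]{Kol73}.

We use the following facts on the space $\Omega_{L/K}$ of differentials \cite[\S\S25--26]{Mat89}, and put $\Omega_L=\Omega_{L/\F}$. Let $T\subseteq L$. Then $\dd y$ lies in the span of $\dd T$ if and only if $y$ is algebraic over $K(T)$ (for $p=0$), respectively $y\in L^pK(T)$ (for $p>0$). If $L/K$ is separable and the $\dd\tau$, $\tau\in T$, are linearly independent, then $T$ is algebraically independent over $K$ and $L/K(T)$ is separable. A finitely generated extension with $\Omega_{L/K}=0$ is finite and separable.
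\end{void}

\begin{void}\label{noeth}
\textbf{Differentials as a differential module.} If $L/K$ is a differential field extension, then $\Delta$ acts on $\Omega_{L/K}$ by $\delta(y\,\dd z)=\delta y\,\dd z+y\,\dd\delta z$. If $L=K\gen{a_1,\dots,a_n}$, then the $\dd a_i$ generate $\Omega_{L/K}$ over the left noetherian ring $L[\Delta]$. The same holds if $L$ is separable algebraic over $K\gen{a_1,\dots,a_n}$. In these cases \textit{the sum of all one-dimensional subspaces of $\Omega_{L/K}$ that are stable under $\Delta$ has finite dimension}, because it is a finitely generated submodule.
\end{void}

\begin{void}\label{large}
\textbf{Reminder on large fields.} If $K$ is e.c.\ in a field $M$, then $M/K$ is regular, and $L$ is e.c.\ in $M\otimes_KL$ for every algebraic $L/K$ (expand in a basis of a finite subextension). An infinite field is e.c.\ in its purely transcendental extensions, and a separably closed field is e.c.\ in its separable extensions. A large field $K$ is e.c.\ in the fraction field of every smooth $K$-domain with a $K$-point. Algebraic extensions of large fields are large, and a finitely generated transcendental extension of a field is never large. See \cite{Pop96} and \cite[Ch.~5 and 6]{Jar11}.
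\end{void}

The next lemma is a version, for all characteristics, of the structure theorem of \cite{Tre02}. The method of leaders goes back to Ritt and Kolchin \cite{Kol73}.

\begin{Lemma}\label{structure}
Let $M=L\gen a$ with $a=(a_1,\dots,a_n)$. There is a set $\CB$ of derivatives of the $a_i$ such that $\dd\CB$ is a basis of $\Omega_{M/L}$ and $M$ is finitely generated over $L(\CB)$.

If $M/L$ is separable, then $\CB$ is algebraically independent over $L$, and there are a finite set $\Gamma\subseteq L$, an element $b\in M$, a tuple $\bar w=(w_1,\dots,w_r)$ of distinct elements of $\CB$ and an irreducible $f\in L[X_1,\dots,X_r,Z]$ with coefficients in $\Gamma$, such that
\[
f(\bar w,b)=0\neq\tfrac{\partial f}{\partial Z}(\bar w,b)\qquad\text{and}\qquad k\gen a=k(\CB,b)
\]
for every differential subfield $k$ of $L$ containing $\Gamma$.
\end{Lemma}
\begin{proof}
Order $\Theta\times\{1,\dots,n\}$ by an orderly ranking. For $u=(\theta,i)$ put $a_u=\theta a_i$. Call $u$ a \textit{leader} if $\dd a_u$ lies in the span of the $\dd a_v$, $v<u$, in $\Omega_{M/L}$. Let $\CB$ consist of the $a_u$ for which $u$ is not a leader. Then $\dd\CB$ is a basis. By Dickson's lemma there is a finite set $\Lambda$ of leaders such that every leader is $\theta u$ for some $u\in\Lambda$, $\theta\in\Theta$.

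We choose a finite set $\Gamma\subseteq L$ and a finite set $E$ of derivatives of the $a_i$. Below, $k$ is any differential subfield of $L$ containing $\Gamma$.

If $p>0$, then $a_u\in M^pL(a_v:v<u)$ for $u\in\Lambda$. Choose $\Gamma,E$ with $a_u\in\F(\Gamma,E^p)(a_v:v<u)$ for these $u$. Since $k(E^p)$ is a differential field, differentiating gives $a_{\theta u}\in k(E^p)(a_v:v<\theta u)$ for all $\theta$.

If $p=0$, put $E=\{a_u:u\in\Lambda\}$ and choose $\Gamma$ so that each of these $a_u$ is algebraic over $\F(\Gamma)(a_v:v<u)$. Differentiating the minimal polynomial gives $a_{\theta u}\in k(a_v:v<\theta u)$ for $\theta\neq1$.

In both cases induction along the ranking yields $k\gen a=k(\CB,E)$. If $M/L$ is separable, then $\CB$ is algebraically independent over $L$, and $M/L(\CB)$ is finite and separable, by \ref{notation}. Let $b$ be a primitive element and obtain $f$ from its minimal polynomial by clearing denominators. Enlarge $\Gamma$ so that it contains the coefficients of $f$, of an expression for $b$ in $\CB\cup E$, and of expressions for the elements of $E$ in $\CB\cup\{b\}$.
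\end{proof}

\begin{Corollary}\label{finitelevel}
Let $a$ be a finite tuple and suppose that $L$ is e.c.\ in $L\gen a$ as a field. There is a finite subset of $L$ such that each large differential subfield $F$ of $L$ containing it is e.c.\ in $F\gen a$ as a field.
\end{Corollary}
\begin{proof}
Apply \ref{structure}. The condition $f=0\neq\partial f/\partial Z$ has a solution in $L$. Add its coordinates to $\Gamma$. Then $F$ is e.c.\ in $F(\bar w,b)$ by largeness, and $F\gen a$ is purely transcendental over $F(\bar w,b)$.
\end{proof}

\section{Algebraic Extensions of Differentially Large Fields in Arbitrary Characteristic}
\noindent
We now prove Theorem B. For part (i) we follow the strategy of \cite{Pop96} and \cite{LST18}.

\begin{Theorem}\label{ascent}
If $K$ is differentially large and $L/K$ is locally finite, then $L$ is differentially large.
\end{Theorem}
\begin{proof}
The field $L$ is large. Let $\Sigma$ be a system over $L$ with a solution in a differential field $M$ in which $L$ is e.c.\ as a field. We need a solution in $L$. Since $L$ is the directed union of finite differential extensions of $K$, all of them large, \ref{finitelevel} allows us to assume that $L/K$ is finite.

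As a field, $M$ embeds over $L$ into an ultrapower $L^*=K^*\otimes_KL$. Let $\phi:W(M)\to K^*$ be the corresponding $K$-algebra homomorphism. Let $R$ be the quotient of $W(M)$ by the ideal generated by the idempotents in $\ker\phi$. Idempotents are constants, so the derivations from \ref{descent} pass to $R$.

Since $M/L$ is separable, $M$ is the directed union of its smooth $L$-subalgebras $A_i$. Each $W(A_i)$ is smooth over $K$, hence a finite product of domains. Let $R_i$ be the factor through which the map $W(A_i)\to K^*$ passes. Then $R=\varinjlim R_i$, because $W(M)=\varinjlim W(A_i)$ and each idempotent of $W(M)$ comes from an idempotent of some $W(A_i)$. In particular $R$ is a domain. Now $R_i$ has a $K^*$-point, hence a $K$-point, so $K$ is e.c.\ in $R_i$ by largeness. A solution in $R$ of finitely many polynomial equations and inequations lifts to some $R_i$. Therefore $K$ is e.c.\ in $\Frac R$ as a field, and consequently as a differential field.

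The differential homomorphism $M\to W(M)\otimes_KL\to(\Frac R)\otimes_KL$ gives a solution of $\Sigma$ in $(\Frac R)\otimes_KL$. Expanding in a $K$-basis of $L$ turns $\Sigma$ into a system over $K$ with a solution in $\Frac R$. That system has a solution in $K$, which is a solution of $\Sigma$ in $L$.
\end{proof}

\begin{Theorem}\label{fg}
If $L$ is differentially large and differentially finitely generated over a differential subfield $K$, then $[L:K]<\infty$.
\end{Theorem}
\begin{proof}
Take $\CB$ as in \ref{structure} for $L/K$. If $p=0$ and $w\in\CB$, then $L$ is finitely generated and transcendental over $K(\CB\setminus\{w\})$, contrary to largeness. So in this case $\CB$ is empty.

Let $p>0$. We show that $\CB$ is finite. For $w\in\CB$, the formulas $\delta_jy=\delta_jw/w$ define commuting derivations on the rational function field $L(y)$. So these equations have a solution $y_w\in L$. The form
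\[
\omega_w=\dd y_w-\dd w/w\in\Omega_{L/K}
\]
is annihilated by $\Delta$. By \ref{noeth}, all $\omega_w$ lie in the span of $\dd\CB_0$ for one finite set $\CB_0\subseteq\CB$. Suppose that $w\in\CB\setminus\CB_0$. Let $\partial$ be the $K$-derivation of $L$ that sends $w$ to $1$ and the rest of $\CB$ to $0$. Then $\partial y_w=1/w$. The $K$-derivation $\partial^p$ vanishes on $\CB$, so it is zero. This gives the contradiction $0=\partial^py_w=\pm(p-1)!\,w^{-p}$.

In both cases $L/K$ is a finitely generated field extension. As $L$ is large, it is algebraic.
\end{proof}

\begin{Theorem}\label{criterion}
Let $K$ be a differential field of characteristic $p>0$. All algebraic differential extensions of $K$ are locally finite if and only if $[C_K:K^p]<\infty$. If $K$ is differentially large, this holds if and only if all of them are differentially large.
\end{Theorem}
\begin{proof}
Suppose that $[C_K:K^p]=p^\epsilon$ is finite and that $L=K\gen a$ is algebraic over $K$. Let $T$ be a $p$-basis of $K$ over $C_K$. The span of $\dd T$ has codimension $\epsilon$ in $\Omega_K$. Since $K$ and $C_L\supseteq L^p$ are linearly disjoint over $C_K$, the set $T$ is $p$-independent in $L$, and so in every intermediate field $F$. Thus the kernel of $F\otimes_K\Omega_K\to\Omega_F$ has dimension at most $\epsilon$. For finite $F/K$ this dimension equals $\dim\Omega_{F/K}$, by Cartier's equality \cite[Theorem 26.10]{Mat89}. Passing to the direct limit gives $\dim\Omega_{L/K}\leq\epsilon$. By \ref{structure}, $L/K$ is finitely generated, hence finite.

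If $[C_K:K^p]$ is infinite, choose constants $c_\theta$, $\theta\in\Theta$, that are $p$-independent in $K$. The elements $(\theta x)^p-c_\theta$ of $K\{x\}$ are constants, so they generate a differential ideal. The quotient is the field $K(c_\theta^{1/p}:\theta\in\Theta)$. It is algebraic of infinite degree over $K$ and is differentially generated by one element.

The last assertion now follows from \ref{ascent} and \ref{fg}.
\end{proof}

Differentially closed fields, that is, those which are e.c.\ in all differential field extensions, have $C_K=K^p$. Differentially large fields with $[C_K:K^p]=\infty$ are provided by \ref{consequences}(i), and for $m=1$ by \cite{ILS23}.

\begin{Corollary}\label{dcf}
Every differentially large field $K$ has an algebraic differential extension that is differentially closed.
\end{Corollary}
\begin{proof}
If $p=0$, let $L=K^s$. If $p>0$, put $K_0=K^s$ and obtain $K_{n+1}$ from $K_n$ by adjoining, as constants, the $p$-th roots of a $p$-basis of $C_{K_n}$ over $K_n^p$. Then $L=\bigcup K_n$ is generated over $K^s$ by algebraic constants, so $L/K$ is locally finite. Also $C_L=L^p$, so every differential field extension $M$ of $L$ is separable: $L$ and $C_M\supseteq M^p$ are linearly disjoint over $L^p$. In both cases $L$ is separably closed, hence e.c.\ as a field in every differential field extension. Now use \ref{ascent}.
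\end{proof}

\begin{Example}\label{example}
In Theorem B(ii), the field $L$ itself may be differentially large, even when $L/K$ is algebraic. Let $m=1$ and let $K$ be countable, separably closed and differentially large with $[C_K:K^p]=\infty$. The field $L=C_K^{1/p}$ has an infinite $p$-basis over $K$, and $\delta$ extends to $L$ with arbitrary values on it. By \cite[Theorem A]{ILS23}, $L$ is e.c.\ in all separable differential extensions provided that $f=0\neq g$ is solvable in $L$ for all nonzero $f,g\in L\{x\}$ such that $f$ has nonzero separant and larger order than $g$.

For each such pair, with $f$ of order $n$, reserve $n$ new elements of the $p$-basis. Adding suitable elements of $K$ to them gives $y_0,\dots,y_{n-1}$ such that $g(y_0,\dots,y_{n-1})\neq0$ and $f(y_0,\dots,y_{n-1},Z)$ has a nonconstant separable factor. Let $y_n\in L$ be a root, and put $\delta y_i=y_{i+1}$ for $i<n$. Reserve further elements $x_0,x_1,\dots$ of the $p$-basis and put $\delta x_i=x_{i+1}$. Then $L$ is differentially large and not locally finite over $K$.
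\end{Example}

\section{An Equation with Independent Solutions}
\noindent
For a nonzero constant $e$ of a differential field $M$, consider the conditions
\begin{equation*}
\delta_1x=\frac{e^qx}{1+x},\qquad \delta_2x=\dots=\delta_mx=0,\qquad x\neq0,-1.\tag{$R_e$}
\end{equation*}
They define commuting derivations on the rational function field $M(x)$. Hence $(R_e)$ has a solution in $M$ if $M$ is differentially large. A solution is not a constant, and it determines $e$. In characteristic $0$, part (i) below goes back to \cite{Kol74,Ros74,She73}; we deduce that case from Ax's theorem.

\begin{Proposition}\label{indep}
Let $M$ be a differential field.
\begin{enumerate}[(i)]
\item If $x_1,\dots,x_n\in M$ are distinct and $x_i$ solves $(R_{e_i})$, then the $\dd x_i$ are linearly independent in $\Omega_M$. In particular the $x_i$ are algebraically independent over $\F$.
\item Let $p>0$ and let $k$ be a differential subfield containing $e$. Every solution of $(R_e)$ in the compositum $kC_M$ is algebraic over $k$.
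\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\delta=\delta_1$. First let $p=0$. Adjoin $t$ with $\delta t=1$ and let $C$ be the field of $\delta$-constants of $M(t)$. The elements $y_i=e_it-x_i$ satisfy $\delta y_i=\delta x_i/x_i\neq0$. By \cite[Theorem 3]{Ax71}, if $y_1,\dots,y_n$ are $\Q$-linearly independent modulo $C$, then $C(y_1,\dots,y_n,x_1,\dots,x_n)$ has transcendence degree at least $n+1$ over $C$. So $t,x_1,\dots,x_n$ are then algebraically independent over $C$, which gives (i).

Otherwise pass to a minimal dependent subfamily. Then $n\geq2$ and $\sum r_iy_i\in C$ with nonzero integers $r_i$, whence $\prod x_i^{r_i}\in C$. By minimality $C[t,x_1,\dots,x_{n-1}]$ is a polynomial ring. It contains $x_n$ as a polynomial of degree one in which $x_i$ has coefficient $-r_i/r_n$. Unique factorisation forces $n=2$, $r_1+r_2=0$ and $x_2\in Cx_1$. So $x_2=x_1$, a contradiction.

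Now let $p>0$. We may assume that $M$ is separably closed. The maps $D_j=\delta^{p^j}$, $j\geq0$, are derivations. For a solution $x$ of $(R_e)$ put $u=1/(1+x)$, choose $v$ with $v^{p-1}=u$, and put $z=ev$ and $h=e(1-u)$.

\Claim 1 For all $j$ we have $D_jx=z^{p^{j+1}}x/v$ and $D_jz=h\,z^{p^{j+1}}$.

\noindent\textit{Proof.} Put $\gamma_j=D_jx/x+D_jx$, so that $D_jx/x=\gamma_ju$. For any derivation $D$, Jacobson's formula $(D+y)^p=D^p+y^p+D^{p-1}(y)$, applied to $x^{-1}\circ D\circ x$, gives
\[
D^px/x=(Dx/x)^p+D^{p-1}(Dx/x).
\]
If $\gamma_j$ is a $p$-th power, then $D_j^{p-1}(D_jx/x)=D_j^{p-1}(\gamma_j-D_jx)=-D_{j+1}x$, and so $\gamma_{j+1}=(\gamma_ju)^p$. From $\gamma_0=e^p$ we get $\gamma_j=z^{p^{j+1}}/v^p$ by induction. This is the first formula. The second follows from $D_jv/v=uD_jx$ and $ux=1-u$.\hfill$\diamond$

\smallskip
(i) Put $\mu(z)=(z^{p^{j+1}})_{j\geq0}$. By Moore's determinant, a family of vectors $\mu(z_i)$ is linearly independent over $M$ if and only if the $z_i$ are linearly independent over $\F_p$. By Claim 1, $(D_jx_i)_j$ is a nonzero multiple of $\mu(z_i)$. So it suffices to show that the $z_i$ are independent over $\F_p$.

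If not, pass to a minimal dependent subfamily. Then $n\geq2$, and after multiplying the $v_i$ by elements of $\F_p^\times$ we have $\sum z_i=0$. Hence $\sum\mu(z_i)=0$, and applying the $D_j$ gives $\sum h_i\mu(z_i)=0$. Minimality forces $h_1=h_2$. Since $D_jh=eu^2D_jx$, the vectors $\mu(z_1)$ and $\mu(z_2)$ are then proportional, so $z_1^{p-1}=z_2^{p-1}$. We have shown that
\[
e_1(1-u_1)=e_2(1-u_2)\qquad\text{and}\qquad u_2=(e_1/e_2)^{p-1}u_1.
\]
If $e_1\neq e_2$, these equations make $u_1$ a constant. If $e_1=e_2$, they give $x_1=x_2$. Both are impossible.

(ii) Write $x$ as a rational function of $y_1,\dots,y_r\in k$ with constant coefficients. Then $D_jx=\sum_ig_iD_jy_i$ with $g_i\in M$ independent of $j$. The $r+1$ vectors $(D_jy_1,\dots,D_jy_r)\in k^r$, $0\leq j\leq r$, are linearly dependent. So $\sum_jc_jD_jx=0$ with $c_j\in k$ not all zero. By Claim 1, $\sum_jc_jz^{p^{j+1}}=0$. Hence $z$, and with it $x$, is algebraic over $k$.
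\end{proof}

Part (ii) of the next result is a concrete form of a familiar property of trivial types in stability theory.

\begin{Proposition}\label{trivial}
Let $k$ be a separably closed differential field. By a solution we mean a solution of $(R_e)$ for some nonzero $e\in C_k$.
\begin{enumerate}[(i)]
\item If $M/k$ is separable and differentially finitely generated, then $M^s\setminus k$ contains only finitely many solutions.
\item Let $M_1,\dots,M_\ell$ be separable differential extensions of $k$ that lie in a common differential field and are algebraically independent over $k$. Then each solution in $(M_1\cdots M_\ell)^s$ lies in some $M_j^s$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Separable extensions of $k$ are regular. So a tensor product over $k$ of separable differential field extensions is a differential domain. We call its fraction field their free compositum.

(i) For a solution $x$, the span of $\dd x$ in $\Omega_{M^s/k}$ is stable under $\Delta$. If there were infinitely many solutions outside $k$, then by \ref{noeth} there would be distinct ones $x_1,\dots,x_n$, and $y_1,\dots,y_r\in k$, such that in $\Omega_{M^s}$ the form $\dd x_n$ is a combination of $\dd x_1,\dots,\dd x_{n-1},\dd y_1,\dots,\dd y_r$. In the free compositum of $r+1$ copies of $M^s$, the copies of the $x_i$ are $(r+1)n$ distinct solutions. Their differentials span a space of dimension at most $(r+1)(n-1)+r$. This contradicts \ref{indep}(i).

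(ii) By induction we may assume $\ell=2$, and we may replace $M_j$ by $M_j^s$. Then $M_1M_2$ is the free compositum. A solution $x\in(M_1M_2)^s$ is algebraic over a field generated over $\F$ by $r$ elements of $M_1$ and $r$ elements of $M_2$, for some $r$. Take $n>2r$, and form the separable closure of the free compositum of copies $M_1^{(i)}$, $M_2^{(j)}$, where $1\leq i,j\leq n$. For each $(i,j)$ choose an isomorphism $(M_1M_2)^s\to(M_1^{(i)}M_2^{(j)})^s$ extending the given ones on $M_1$ and $M_2$. It is differential, so the image $x_{ij}$ of $x$ is a solution.

The $x_{ij}$ generate a field of transcendence degree at most $2rn<n^2$ over $\F$. By \ref{indep}(i) two of them coincide, say $x_{ij}=x_{i'j'}$, where by symmetry $i\neq i'$. The fields $M_1^{(i)}M_2^{(j)}$ and $M_1^{(i')}M_2^{(j')}M_2^{(j)}$ are algebraically independent over $M_2^{(j)}$. So $x_{ij}$ is algebraic over $M_2^{(j)}$, and $x$ is algebraic over $M_2$. As $(M_1M_2)^s/M_2$ is separable, $x\in M_2$.
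\end{proof}

\section{Prescribing the Differentially Large Algebraic Extensions}
\noindent
In this section $K$ is a large field, $\kappa=|K|$, $N=K^s$ and $G=\Gal(N/K)$. The set $\CX$ of fields between $K$ and $N$ is a closed subspace of the compact space $2^N$. A subset of $\CX$ is \textbf{ascending} if it contains with each $L$ all $L'\in\CX$ with $L'\supseteq L$. Recall that $S(\Delta)$ is the set of differentially large members of $\CX$.

\begin{Theorem}\label{main}
If $S(\Delta)\neq\emptyset$ for some $\Delta$, then $\dim\Omega_K=\kappa$. If $\dim\Omega_K=\kappa$, then the following are equivalent for $S\subseteq\CX$.
\begin{enumerate}[(i)]
\item $S=S(\Delta)$ for some set $\Delta$ of $m$ commuting derivations of $K$.
\item $S$ is ascending, $G$-invariant, and an intersection of at most $\kappa$ open sets.
\end{enumerate}
\end{Theorem}
\begin{proof}[Proof of the first assertion and of \textup{(i)$\Rightarrow$(ii)}]
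Let $L\in S(\Delta)$. It contains a solution of $(R_e)$ for every nonzero $e\in C_L$. By \ref{indep}(i), $\dim\Omega_K=\dim\Omega_L\geq|C_L^\times|$. If $p>0$, then $|C_L^\times|=\kappa$ because $L^p\subseteq C_L$. If $p=0$, then $K$ has infinite transcendence degree, which therefore equals $\kappa$.

The set $S(\Delta)$ is ascending by \ref{ascent}. It is $G$-invariant because $G$ acts by differential automorphisms. Consider the pairs $(F,\Sigma)$ in which $F\in\CX$ is finite over $K$ and $\Sigma$ is a system over $F$ with a solution in a differential extension in which $F$ is e.c.\ as a field. There are at most $\kappa$ of them. By \ref{large} and \ref{finitelevel}, $L\in S(\Delta)$ if and only if, for each such pair, either $F\not\subseteq L$ or $\Sigma$ has a solution in $L$. Each of these conditions is open.
\end{proof}

We now turn to (ii)$\Rightarrow$(i), which is completed in \ref{verify}. Assume that $\dim\Omega_K=\kappa$ and that $S$ satisfies (ii).

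\begin{void}\label{small}
\textbf{Notation and setup.} Call $T\subseteq N$ \textbf{independent} if the $\dd\tau$, $\tau\in T$, are linearly independent in $\Omega_N=N\otimes_K\Omega_K$. For such $T$ put
\[
N_T=\{y\in N:\dd y\text{ lies in the span of }\dd T\}.
\]
This separably closed field is $\F(T)^s$ if $p=0$ and $N^p(T)$ if $p>0$. If $p>0$, \textit{derivations of $N_T$ are always required to vanish on $N^p$}. Then, in all characteristics, every map $T\to N_T$ extends uniquely to a derivation of $N_T$, and commutation can be checked on $T$.

For a subfield $k$ of $K$ let $\bar k$ be its algebraic closure in $K$. Then $\bar k^s$ is its algebraic closure in $N$. A pair $(T,k)$, with $T\subseteq k$ independent, is \textbf{small} if the span of $\dd T$ has codimension $\kappa$ in $\Omega_K$ and $\trdeg(k/\F(T))<\kappa$. It is \textbf{closed} if $\bar k\subseteq N_T$.

An \textbf{\'etale image} in $K^n$ is the image of $V(K)$ under an \'etale morphism $V\to\mathbb A^n$ over $K$. By a theorem of Fehm \cite[Theorem 1]{Feh10}, a nonempty \'etale image in the large field $K$ is not contained in a proper subfield.
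\end{void}

\begin{Lemma}\label{generic}
Let $(T,k)$ be small and closed. There is a field $H\supseteq\bar k$ with $(T,H)$ small, such that $H=\bar k$ if $p=0$, and $H=Q(T)$ for a subfield $Q$ of $K^p$ if $p>0$.

Let $O\subseteq K^n$ be a nonempty \'etale image, and let $\lambda\geq n$ be a cardinal with $\lambda<\kappa$ or $\lambda=\aleph_0$. Then there is a family $t=(t_\nu)_{\nu<\lambda}$ in $K$ whose first $n$ terms form a point of $O$, such that
\begin{enumerate}[(a)]
\item $t$ is algebraically independent over $H$,
\item $T\cup t$ is independent and $(T\cup t,H(t))$ is small,
\item $\bar k(t)^s$ is algebraically closed in $N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Every field between $\F(T)$ and $K$ is separable over $\F(T)$. So the dimension of its space of differentials over $\F(T)$ is at most its transcendence degree over $\F(T)$. If $p>0$, we thus have $\bar k=\bar k^p(T,E)$ with $|E|<\kappa$. As $E\subseteq K\cap N_T=K^p(T)$, there is $E'\subseteq K^p$ with $|E'|<\kappa$ and $E\subseteq\F(T,E')$. Put $Q=\bar k^p(E')$.

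Choose the $t_\nu$ recursively. Let $H_\nu$ be the algebraic closure of $H(t_\mu:\mu<\nu)$ in $K$. It has transcendence degree less than $\kappa$ over $\F(T)$. So the $y\in K$ with $\dd y$ in the span of $\dd H_\nu$ form a proper subfield of $K$, and we take $t_\nu$ outside it. For the first $n$ steps, start with a point of $O$ and change its coordinates one at a time. The values of one coordinate that keep the point in $O$ form a nonempty \'etale image, so Fehm's theorem applies. This gives (a) and the independence of $T\cup t$. If $\lambda<\kappa$, then (b) follows. If $\lambda=\kappa=\aleph_0$, we get (b) by discarding every second term after the first $n$.

For (c) we may assume that $p>0$. Let $y\in\bar k(t)^s\cap N^p$. We have to show that $y^{1/p}\in\bar k(t)^s$. Let $g(X,Z)$ be an irreducible polynomial over $\bar k^s$ with $g(t,y)=0$ and with one coefficient equal to $1$. Since $y$ is separable over $\bar k^s(t)$, the extension $\bar k^s(t,y)/\bar k^s$ is regular and $g$ is absolutely irreducible. By (a), $g$ generates the ideal of $(t,y)$ over $H^s$.

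Extend $T\cup t$ to a $p$-basis of $N$ and let $\partial_\tau$ be the partial derivatives. They all annihilate $y$. For $\tau\in T$, the derivation $\partial_\tau$ preserves $H^s$. Applying it to the coefficients of $g$ thus gives a polynomial over $H^s$ that vanishes at $(t,y)$. This polynomial is a multiple of $g$ whose monomials form a proper subset of those of $g$, so it is zero. Hence the coefficients of $g$ lie in $N_T$ and are annihilated by all $\partial_\tau$, $\tau\in T$. So they are $p$-th powers in $N$, and therefore in $\bar k^s$. For $\tau=t_\nu$ we now get $(\partial g/\partial X_\nu)(t,y)=0$, and so $\partial g/\partial X_\nu=0$. Thus $g(t,Z)$ has coefficients in $(\bar k^s(t))^p$, and $y^{1/p}$ is separable over $\bar k^s(t)$.
\end{proof}

\begin{void}\label{stages}
\textbf{Stages.} Fix an independent set $T_0\subseteq K$ of cardinality $\kappa$ such that the span of $\dd T_0$ has codimension $\kappa$. Put $k_0=\F(T_0)$. We can write
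\[
S=\bigcap_{e\in T_0}U_e
\]
with all $U_e$ open, ascending and $G$-invariant. Indeed, for an open set $U\supseteq S$, the set of triples $(L,g,L')$ with $gL\subseteq L'\notin U$ is compact in $\CX\times G\times\CX$. The complement of its projection to the first factor is open, ascending and $G$-invariant, and it lies between $S$ and $U$. Note that each $L\in U_e$ contains a member of $U_e$ that is finite over $K$, since $L$ is the limit of its finite subextensions.

A \textbf{stage} is a small closed pair $(T,k)$ with $T\supseteq T_0$, together with $m$ commuting derivations $\Delta$ of $N_T$ that vanish on $T_0$, map $k$ into $k$, and satisfy:
\begin{equation*}
\text{if $e\in T_0$ and $x\in N_T$ solves $(R_e)$, then $K(x)\in U_e$.}\tag{$*$}
\end{equation*}
These derivations commute with $G$, because $g\delta g^{-1}$ agrees with $\delta$ on $T$. The pair $(T_0,k_0)$ with the zero derivations is a stage; it is closed since $\bar k_0/k_0$ is separable. An \textbf{extension} of a stage $(T,k,\Delta)$ is a stage $(T',k',\Delta')$ such that $T\subseteq T'$, $k\subseteq k'$, $\Delta'$ extends $\Delta$, and
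\[
\trdeg(k'/k_0)\leq\trdeg(k/k_0)+\aleph_0.
\]
\end{void}

\begin{Lemma}\label{exhaust}
For every stage $(T,k,\Delta)$ and every $z\in K$ there is an extension $(T',k',\Delta')$ with $z^q\in k'$.
\end{Lemma}
\begin{proof}
Put $k_1=k(z^q)$. Choose $Y\subseteq\bar k_1\setminus T$ such that $T\cup Y$ is independent and $\bar k_1\subseteq N_{T\cup Y}$. Then $|Y|\leq\trdeg(k_1/\F(T))<\kappa$, and $(T\cup Y,k_1(Y))$ is small and closed. Apply \ref{generic} to this pair, with $n=0$, to get a family $t=(y_\theta:y\in Y,\ 1\neq\theta\in\Theta)$. Put $y_1=y$, $T'=T\cup Y\cup t$ and $k'=k_1(Y,t)$. The pair $(T',k')$ is small by (b) and closed by (c), and it satisfies the bound on the transcendence degree.

Extend $\Delta$ to $N_{T'}$ by $\delta y_\theta=y_{\delta\theta}$. The extended derivations commute and preserve $k(Y,t)$. They preserve $k'$, because $z^q$ is a constant if $p>0$ and is algebraic over $k(Y)$ if $p=0$.

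Let $x\in N_{T'}$ solve $(R_e)$ with $e\in T_0$. In $\Omega_{N_{T'}/N_T}$, the form $\delta_1(\dd x)$ is a multiple of $\dd x$. This space has the basis $\dd y_\theta$, and $\delta_1$ raises the highest order of a $\theta$ that occurs in a nonzero form. So $\dd x=0$, which means $x\in N_T$. Thus $(*)$ is preserved.
\end{proof}

\begin{void}\label{construction}
\textbf{The construction.} We regard a system as a finite set of polynomials in the variables $\theta x_i$, so that it makes sense before derivations are chosen. There are $\kappa$ triples $(z,F,\Sigma)$ with $z\in K$, with $F\in\CX$ finite over $K$, and with $\Sigma$ a system over $F$. List them as $(z_\alpha,F_\alpha,\Sigma_\alpha)_{\alpha<\kappa}$ so that each occurs $\kappa$ times.

We define stages $(T_\alpha,k_\alpha,\Delta_\alpha)$ for $\alpha<\kappa$, starting from $(T_0,k_0,0)$. Suppose that stage $\alpha$ is given. If it has an extension $(T',k',\Delta')$ such that $\Sigma_\alpha$ has its coefficients in $N_{T'}$ and has a solution in $F_\alpha\cap N_{T'}$, pass to one such extension. Then, in any case, apply \ref{exhaust} with $z_\alpha$. The result is stage $\alpha+1$. At limits take unions. By induction $\trdeg(k_\alpha/k_0)\leq|\alpha|+\aleph_0$. Limits occur only if $\kappa$ is uncountable, so the unions are small, and they are stages.

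The union of all $k_\alpha$ contains $K^q$ and $T_\kappa=\bigcup T_\alpha$. As the stages are closed, $K\subseteq N_{T_\kappa}$. For $p>0$ this means $K=K^p(T_\kappa)$. So $K=\bigcup k_\alpha$ in all characteristics, and $N=\bigcup k_\alpha^s$. The union $\Delta$ of the $\Delta_\alpha$ therefore consists of commuting derivations of $N$ that preserve $K$.
\end{void}

\begin{Proposition}\label{verify}
The derivations constructed in \ref{construction} satisfy $S(\Delta)=S$.
\end{Proposition}
\begin{proof}
If $L\notin S$, then $L\notin U_e$ for some $e$. As $U_e$ is ascending, $(*)$ shows that $(R_e)$ has no solution in $L$. So $L$ is not differentially large.

Now let $L\in S$. Let $\Sigma$ be a system over $L$ with a solution $a$ such that $L$ is e.c.\ in $M=L\gen a$ as a field. We must solve $\Sigma$ in $L$. View $N$ as a subfield of $M^s$. Since $M/L$ is regular, $N\gen a/N$ is separable. By \ref{trivial}(i) the set
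\[
I=\{e\in T_0:(R_e)\text{ has a solution in }M^s\setminus N\}
\]
is finite. Take $\CB,\Gamma,b,\bar w,f$ as in \ref{structure}. By regularity $f$ is absolutely irreducible. Choose a finite extension $F\subseteq L$ of $K$ that lies in $U_e$ for all $e\in I$, and that contains $\Gamma$, the coefficients of $\Sigma$ and a solution of $f=0\neq\partial f/\partial Z$. Let $\beta_1,\dots,\beta_\ell$ be a $K$-basis of $F$, and let $\sigma_1,\dots,\sigma_\ell\in G$ restrict to the distinct $K$-embeddings of $F$ into $N$.

Choose $\alpha$ such that $(F_\alpha,\Sigma_\alpha)=(F,\Sigma)$ and such that $k_\alpha^s$ contains $\Gamma$, the $\beta_i$ and the coefficients of $\Sigma$. Write $(T,k)=(T_\alpha,k_\alpha)$. It suffices to exhibit \textit{some} extension of stage $\alpha$ in which $\Sigma$ has a solution in $F$. The construction has then passed to such an extension, so $\Sigma$ has a solution in $(F,\Delta)$. The derivations that we exhibit need not agree with $\Delta$ outside $N_T$.

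Take $H$ as in \ref{generic} and put $P=H^s$. By the description of $H$, this is a $G$-invariant differential subfield of $N_T$. Put $F'=F\cap k^s$. By \ref{structure}, $F'\gen a=F'(\CB,b)$, and hence $P\gen a=P(\CB,b)$.

For a family $t=(t_{w,i}:w\in\CB,\ i\leq\ell)$ in $K$ write $w^*=\sum_it_{w,i}\beta_i\in F$. Consider the condition on $(t_{w_1,i},\dots,t_{w_r,i})_{i\leq\ell}$ that there be $b^*\in F$ with
\[
f(\bar w^*,b^*)=0\neq\tfrac{\partial f}{\partial Z}(\bar w^*,b^*).
\]
It defines a nonempty \'etale image in $K^{r\ell}$. Indeed, the equation amounts to $\ell$ equations over $K$, whose Jacobian determinant with respect to the $\ell$ coordinates of $b^*$ is the norm of $\frac{\partial f}{\partial Z}(\bar w^*,b^*)$. As $\CB$ is countable, \ref{generic} gives $t$ satisfying this condition and (a)--(c). Put $T'=T\cup t$ and $k'=K\cap k(t)^s$. Then $(T',k')$ is small and closed, and $\trdeg(k'/k)\leq\aleph_0$.

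The matrix $(\sigma_j\beta_i)$ is invertible over $k^s$. So the elements $\sigma_jw^*$, for $w\in\CB$ and $j\leq\ell$, generate $k^s(t)$ over $k^s$ and are algebraically independent over $P$. Together with $T$ they form an independent set $T''$ with $N_{T''}=N_{T'}$. Since $f$ is absolutely irreducible, there is a $P$-embedding of fields
\[
\iota:P\gen a\to N,\qquad \iota(w)=w^*\ \ (w\in\CB),\qquad\iota(b)=b^*.
\]
It maps $F'\gen a$ into $F$. Put $\iota_j=\sigma_j\circ\iota$ and let $P_j\subseteq N_{T'}$ be its image. The fields $P_1,\dots,P_\ell$ are separable over $P$ and algebraically independent over $P$. Extend each $\delta\in\Delta_\alpha$ to a derivation $\delta'$ of $N_{T'}$ by
\[
\delta'(\iota_jw)=\iota_j(\delta w)\qquad(w\in\CB,\ j\leq\ell).
\]

\Claim 1 The derivations $\delta'$ commute and preserve $k'$, and with respect to them $\Sigma$ has a solution in $F\cap N_{T'}$.

\noindent\textit{Proof.} The maps $\delta'\circ\iota_j$ and $\iota_j\circ\delta$ agree on $\CB$. They agree on $P$ because $\Delta_\alpha$ commutes with $G$. As $b$ is separable over $P(\CB)$, the embedding $\iota_j$ is differential. So the $\delta'$ commute on $T''$, and hence everywhere.

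Let $g\in G$. Then $g^{-1}\sigma_j$ agrees on $F$ with some $\sigma_i$. For $w\in\CB$, both $\iota w$ and $\iota(\delta w)$ lie in $F$, so
\[
g\delta'g^{-1}(\iota_jw)=g\,\iota_i(\delta w)=\iota_j(\delta w).
\]
Thus $\delta'$ commutes with $G$. It preserves $k(t)^s$, since it preserves $k^s$ and $\iota_j(F'\gen a)\subseteq k(t)^s$. Therefore it preserves $k'$. Finally, take the $j$ for which $\sigma_j$ is the identity on $F$. Then $\iota_j(a)$ is a tuple in $F$, and it solves $\Sigma$ because $\iota_j$ fixes $F'$.\hfill$\diamond$

\Claim 2 Condition $(*)$ holds in $N_{T'}$.

\noindent\textit{Proof.} Let $x\in N_{T'}$ solve $(R_e)$ with $e\in T_0$. Then $x$ is algebraic over $k'$. This is clear for $p=0$, and for $p>0$ it follows from \ref{indep}(ii), as $N_{T'}=N^p(T')$. By \ref{generic}(c),
\[
x\in\bar k(t)^s\subseteq(P_1\cdots P_\ell)^s.
\]
By \ref{trivial}(ii), $x\in P_j^s$ for some $j$. If $x\in P$, then $x\in N_T$ and we use $(*)$ for stage $\alpha$. So assume that $x\notin P$.

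Extend $\iota_j$ to a differential isomorphism $(P\gen a)^s\to P_j^s$. It fixes $e$ and maps $P$ onto $P$. So the preimage of $x$ solves $(R_e)$ and lies in $(P\gen a)^s\setminus P$. The field $(P\gen a)^s$ is separable over $P$, and it is algebraically independent from $N$ over $P$, since $\CB$ is algebraically independent over $N$. Hence it meets $N$ in $P$. This shows that $e\in I$, and so $F\in U_e$.

Suppose that $g\in G$ fixes $x$, and let $g\sigma_j$ agree with $\sigma_i$ on $F$. Then $gP_j=P_i$, so $x\in P_j^s\cap P_i^s$. For $i\neq j$ this intersection is $P$. So $i=j$, that is, $g$ fixes $\sigma_jF$ pointwise. By Galois theory $K(x)\supseteq\sigma_jF$. As $U_e$ is $G$-invariant and ascending, $K(x)\in U_e$.\hfill$\diamond$

\smallskip
By the two claims, $(T',k')$ with the derivations $\delta'$ is the required extension of stage $\alpha$. This proves the proposition and finishes the proof of \ref{main}.
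\end{proof}

\begin{Corollary}\label{consequences}\
\begin{enumerate}[(i)]
\item A field $K$ carries $m$ commuting derivations making it differentially large if and only if it is large and $\dim\Omega_K=|K|$. If $p>0$, they can be chosen with $[C_K:K^p]=\infty$.
\item For such a field $K$, let $\mathcal F$ be any set of finite separable extensions that is closed under conjugation and under finite separable extension. For suitable derivations, the members of $\mathcal F$ are exactly the differentially large finite separable extensions of $K$.
\item Every large field $K$ of characteristic $0$ and infinite transcendence degree carries $m$ commuting derivations for which its algebraic closure is differentially closed, while no other algebraic extension of $K$ is differentially large. In particular $\mathbb R$ has a derivation for which $\mathbb C$ is differentially closed and $\mathbb R$ is not a closed ordered differential field.
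\end{enumerate}
\end{Corollary}
\begin{proof}
Apply \ref{main}. For (i) take $S=\CX$, and note that the derivations of \ref{construction} vanish on $T_0$. For (ii) take the open set of all $L$ containing a member of $\mathcal F$. For (iii) take $S=\{N\}=\bigcap_{y\in N}\{L:y\in L\}$. An algebraically closed differentially large field is differentially closed, and closed ordered differential fields are differentially large \cite{LST24}.
\end{proof}

\begin{Remark}\label{notlarge}
Largeness cannot be dropped from \ref{main}, even if $S$ consists of large fields. For $K=\Q(t_1,t_2,\dots)$, no derivations make $N$ differentially closed. To see this, let $E$ be the elliptic curve $y^2=x^3+1$. Kolchin's logarithmic derivative $(x,y)\mapsto\delta_1x/y$ is a $G$-equivariant homomorphism $E(N)\to N$. If $N$ were differentially closed, this map would send some point to $1$, and hence the trace of that point to a positive integer. But it vanishes on $E(K)=E(\Q)$.
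\end{Remark}

\begin{thebibliography}{Moh23}
\bibitem[Ax71]{Ax71} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud. \emph{N\'eron models}. Springer, Berlin, 1990.

\bibitem[Feh10]{Feh10} A.~Fehm. Subfields of ample fields. Rational maps and definability. \emph{J. Algebra}, 323:1738--1744, 2010. Numbering as in arXiv:0811.2895.

\bibitem[Gog26]{Gog26} J.~Gogolok. Existentially closed fields with operators in various categories. arXiv:2606.17038, 2026.

\bibitem[ILS23]{ILS23} K.~Ino and O.~Le\'on S\'anchez. Separably differentially closed fields. arXiv:2302.11319, 2023.

\bibitem[Jar11]{Jar11} M.~Jarden. \emph{Algebraic patching}. Springer, Heidelberg, 2011.

\bibitem[Kol73]{Kol73} E.~R. Kolchin. \emph{Differential algebra and algebraic groups}. Academic Press, New York, 1973.

\bibitem[Kol74]{Kol74} E.~R. Kolchin. Constrained extensions of differential fields. \emph{Advances in Math.}, 12:141--170, 1974.

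\bibitem[LST18]{LST18} O.~Le\'on S\'anchez and M.~Tressl. Differential Weil descent and differentially large fields. arXiv:1807.09317, 2018.

\bibitem[LST22]{LST22} O.~Le\'on S\'anchez and M.~Tressl. Differential Weil descent. \emph{Comm. Algebra}, 50, 2022. arXiv:2003.02886.

\bibitem[LST23]{LST23} O.~Le\'on S\'anchez and M.~Tressl. On ordinary differentially large fields. arXiv:2307.12977, 2023.

\bibitem[LST24]{LST24} O.~Le\'on S\'anchez and M.~Tressl. Differentially large fields. \emph{Algebra Number Theory}, 18, 2024. arXiv:2005.00888.

\bibitem[Mat89]{Mat89} H.~Matsumura. \emph{Commutative ring theory}. Cambridge University Press, second edition, 1989.

\bibitem[Moh22]{Moh22} S.~Mohamed. The Weil descent functor in the category of algebras with free operators. arXiv:2207.09546, 2022.

\bibitem[Moh23]{Moh23} S.~Mohamed. The uniform companion for fields with free operators in characteristic zero. arXiv:2311.01856, 2023.

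\bibitem[Ng23]{Ng23} G.~Ng. Differentially henselian fields. arXiv:2312.07456, 2023.

\bibitem[Pop96]{Pop96} F.~Pop. Embedding problems over large fields. \emph{Ann. of Math. (2)}, 144:1--34, 1996.

\bibitem[Ros74]{Ros74} M.~Rosenlicht. The nonminimality of the differential closure. \emph{Pacific J. Math.}, 52:529--537, 1974.

\bibitem[She73]{She73} S.~Shelah. Differentially closed fields. \emph{Israel J. Math.}, 16:314--328, 1973.

\bibitem[Sin78]{Sin78} M.~F. Singer. A class of differential fields with minimal differential closures. \emph{Proc. Amer. Math. Soc.}, 69:319--322, 1978.

\bibitem[Sta]{Sta} The Stacks Project Authors. \emph{The Stacks project}. stacks.math.columbia.edu.

\bibitem[Tre02]{Tre02} M.~Tressl. A structure theorem for differential algebras. \emph{Banach Center Publ.}, 58:201--206, 2002.

\bibitem[Wei82]{Wei82} A.~Weil. \emph{Adeles and algebraic groups}. Birkh\"auser, Boston, 1982.
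\end{thebibliography}
\end{document}
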